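# Measuring Correlation Length in Interacting Spin Chains with Collective Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spread of many-spin correlations separates many-body localization (MBL) from Anderson localization (AL) even at high temperature. Wei, Ramanathan and Cappellaro quantified this spread by the average correlation length $L_c$, now usually called the operator size. Their protocol needs only collective control, but it is exact only for noninteracting chains. Here we remove this restriction. For any operator whose correlations span at most $D$ sites, we express $L_c$ exactly as a linear combination of echoes generated by collective pulses and a uniform nearest-neighbor Ising coupling. The probe lasts a time $O(D)$, independent of the chain length, and we prove that this scaling is optimal. With polynomial overhead, the method works with the dipolar coupling in place of the Ising one. With Ising control it also yields the average correlation distance, and hence the high-temperature mutual information.

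---

Disorder stops the growth of entanglement in a noninteracting chain, while interactions restore a slow, logarithmic growth [1]. Wei, Ramanathan and Cappellaro [2] observed the corresponding behavior of $L_c$ with nuclear magnetic resonance (NMR). They extracted $L_c$ from multiple quantum coherence (MQC) intensities, using the special form of the operators generated by free fermions. For interacting chains their formula is an approximation, supported by simulations of eight spins. They also introduced the average correlation distance $D_c$, and noted that MQC intensities cannot provide it.

Can these quantities be measured in an interacting chain without acting on the spins separately? General protocols for the operator size use random local states or rotations [3,4], independent local noise [5], or gate-based circuits and ancillas [6,7]. Collective rotations alone cannot distinguish spherical tensors of equal rank and order [8]. The closest result to ours is due to Zhou and Swingle [9]. They argued that a global out-of-time-order correlator (OTOC) approximates a sum of local ones when chaos makes the cross terms cancel, an assumption that is not available in a localized system. Global pulses can also address single sites by exploiting the ends of a chain [10,11], but the time required grows with its length. Without ends, uniform nearest-neighbor control is not universal [12].

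Here we show that uniform control is nevertheless sufficient, whatever dynamics produced the correlations, and we determine how long the measurement must take. All results are analytical and are proved in the supplementary material (SM).

We denote the Pauli matrices by $X_j,Y_j,Z_j$ and use the normalized trace inner product, in which Pauli strings $Q$ are orthonormal. The weight $w(Q)$ is the number of nonidentity sites of $Q$. The span $\ell(Q)$ is the number of sites in the shortest interval containing them. For a traceless Hermitian operator $O=\sum_Qo_QQ$ with $\|O\|=1$, the two metrics are
$$L_c=\sum_Qo_Q^2\,w(Q),\qquad D_c=\sum_Qo_Q^2\,\ell(Q).\tag{1}$$
In Ref. [2], $O$ is the evolved magnetization $L^{-1/2}\sum_jU(t)Z_jU(t)^\dagger$ of $L$ spins. We assume only that every string in $O$ has span at most $D$, with $D\ge2$. The strings may lie anywhere along the chain.

Forward evolution, a probe unitary $W$, backward evolution and collective detection give the echo
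$$S(W)=\langle O,WOW^\dagger\rangle.\tag{2}$$
In an MQC experiment, $W$ is a collective rotation. We also allow evolution under a uniform nearest-neighbor coupling of strength $J$ and either sign, with the disorder switched off during the probe.

A protocol is a linear combination $\sum_i\lambda_iS(W_i)$. Its ***duration*** is that of its longest probe, and its ***cost*** is $\Lambda=\sum_i|\lambda_i|$. If each run has noise of order one, sampling $i$ with probability $|\lambda_i|/\Lambda$ gives accuracy $\eta$ in $O(\Lambda^2/\eta^2)$ runs.

We write $[P]$ for the sum of all translates of a string $P$, and set $\delta_KO=(KO-OK)/2i$. The second moment of the MQC spectrum is $\|\delta_{[Z]}O\|^2$. It fails to count spins because the contributions of different sites interfere. Our approach is to attach to each contribution a ***marker***, a Pauli operator on distant spins that records which site was probed. Contributions with different markers are orthogonal.

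We first consider an Ising coupling. The kicked Ising step $V=e^{-i\pi[XX]/4}e^{-i\pi[Z]/4}$ has gliders, operators that it translates rigidly [13]. Each Ising bond is a product of two gliders moving in opposite directions. For even $R$, this gives
$$K^z_R=V^{R/2}[ZZ]V^{-R/2}=\sum_jX_jY_{j+1}\,Y_{j+R}X_{j+R+1}.\tag{3}$$
Each end of a term serves as the marker for the other. Cyclic permutations of the axes define $K^x_R$ and $K^y_R$. Using these operators as encoding generators in a generalized MQC experiment [14], we find for $R>2D$
$$2L_c\le\sum_{a=x,y,z}\|\delta_{K_R^a}O\|^2\le8L_c.\tag{4}$$
Three global OTOCs therefore determine $L_c$ within a factor of two. This already separates saturation from unbounded logarithmic growth.

To obtain $L_c$ exactly, we apply the same marker technique to the probe itself and filter out its component with single-site ends. This produces operators $F^a$ and $\tilde F^a$, each an explicit linear combination of six conjugates of $[ZZ]$. **Our main result is the identity**
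$$L_c=\frac14\sum_{a=x,y,z}\langle\delta_{F^a}O,\ \delta_{\tilde F^a}O\rangle.\tag{5}$$
The right side consists of 108 global OTOCs. It equals a finite combination of echoes with duration $O(D/J)$ and cost $O(D^2)$, and involves no small-angle or Trotter approximation. For each fixed $m$, the $m$th moment of the weight distribution is also exactly measurable, with duration $O(D/J)$ and cost $O(D^{2m})$.

The linear duration cannot be improved. We construct operators $O_n$ of span at most $n+1$, with $L_c=1+3n/4$, that obey
$$|S_{O_n}(W)-S_{O_{n'}}(W)|\le C\,2^{-r}\qquad(n,n'\ge3r,\ r\ge2)\tag{6}$$
for every uniform probe of duration at most $cr/J$. Here $c$ and $C$ are absolute constants. The probe may contain arbitrary collective pulses and arbitrary time-dependent nearest-neighbor couplings of norm at most $J$.

For large $D$, take $r=\lfloor D/8\rfloor$, $n=3r$ and $n'=D-1$. The two values of $L_c$ differ by at least $D/3$, while the echoes agree to within $O(2^{-D/8})$. Any faster protocol that works for all operators of span $D$ thus has exponential cost. Letting $n'$ grow shows that MQC spectra measured with finite precision cannot determine $L_c$ within any constant factor.

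We next consider the controls of Ref. [2]: collective rotations, the dipolar Hamiltonian $H_d=2[ZZ]-[XX]-[YY]$, and the double-quantum Hamiltonian $[XX]-[YY]$. The step $V$ is not among them. We show that Eq. (5) still holds, with $F^a$ and $\tilde F^a$ in the Lie algebra these controls generate. Consequently, **in a dipolar chain $L_c$ can be measured to any accuracy $\eta$ with duration and cost polynomial in $D/\eta$.**

Markers also reveal how far apart the correlated spins are. **With Ising control, $D_c$ can be measured to accuracy $\eta$ with duration and cost polynomial in $D/\eta$.** To second order in the initial polarization $\epsilon$, the mutual information across a cut is $\epsilon^2L/2$ times the sum of $o_Q^2$ over strings that straddle it [2]. A string straddles $\ell(Q)-1$ cuts. The mutual information averaged over the cuts of a long chain is therefore $\epsilon^2(D_c-1)/2$, and it too is measurable by collective control.

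An evolved operator has tails beyond any finite $D$, and the SM bounds their effect. If the dynamics has a light cone of radius $r_t$ with exponential tails, then $D=O(r_t+\log(1/\eta))$ suffices. Thus $D$ grows at most linearly in time for short-range Hamiltonians [15], and logarithmically under the light cone associated with MBL [16]. The protocols are linear in the signal, so they also apply to disorder averages.

In conclusion, the correlation length of an arbitrary interacting chain can be measured exactly without local control, in a time that is optimal up to a constant. Our analysis assumes ideal pulses, perfect time reversal and nearest-neighbor probes, and it does not address whether a given chain is localized. The prefactor in the cost of Eq. (5) is large, and the polynomial overheads are not optimized. Equation (4) is the natural first experimental test.

# SUPPLEMENTARY MATERIAL

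## Appendix A: Pauli Strings and Commutators

We work on the infinite chain. Strings have finite support, and uniform evolutions act unitarily on their square-summable combinations. Let $\Pi_D$ project onto strings of span at most $D$. Let $N_P(Q)$ be the number of translates of $P$ that anticommute with $Q$, so that $N_X+N_Y+N_Z=2w$.

The map $\delta_K$ is antisymmetric, and $e^{\theta\delta_K}O=e^{-i\theta K/2}Oe^{i\theta K/2}$. For strings, $\delta_PQ=-iPQ$ if they anticommute, and it vanishes otherwise. We use three further facts.

First, if $P$ and $Q$ anticommute, then $Q$ overlaps both $P$ and $PQ$. Hence
$$|\ell(PQ)-\ell(P)|<\ell(Q).\tag{A1}$$

Second, if all strings in $O$ have weight at most $k$, then
$$\|\delta_{[P]}O\|\le w(P)\,(k+w(P))\,\|O\|.\tag{A2}$$
Indeed, the restricted matrix of $\delta_{[P]}$ has entries $0,\pm1$, with at most $w(P)(k+w(P))$ nonzero entries in each row and column.

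Third, a trigonometric polynomial $p$ of degree at most $n$ obeys the interpolation formula of M. Riesz [17],
$$p'(0)=\sum_{l=1}^{2n}\frac{(-1)^{l+1}}{4n\sin^2(\phi_l/2)}\,p(\phi_l),\qquad\phi_l=\frac{(2l-1)\pi}{2n}.\tag{A3}$$
The absolute values of the coefficients sum to $n$.

## Appendix B: Generating Distant Markers

### 1. Gliders

Let $A_j=Y_jX_{j+1}$ and $B_j=X_jY_{j+1}$, so that $B_jA_j=Z_jZ_{j+1}$. Conjugation by $e^{-i\pi[Z]/4}$ maps $A_j\to-B_j$ and $B_j\to-A_j$. Conjugation by $e^{-i\pi[XX]/4}$ maps $B_j\to-A_{j+1}$ and $A_j\to-B_{j-1}$. Therefore
$$VA_jV^\dagger=A_{j+1},\qquad VB_jV^\dagger=B_{j-1},$$
which proves Eq. (3). The terms $k_j=B_jA_{j+R}$ of $K_R^z$ commute, since they are conjugates of Ising bonds. The unitary $e^{-i\theta K^z_R/2}$ takes time $O(R/J)$.

### 2. Action on a short string

Define $n_z=N_{XY}+N_{YX}$, and define $n_x,n_y$ cyclically. Call a string ***$z$-exceptional*** if it is a product of disjoint blocks $XZY$, or a product of disjoint blocks $YZX$.

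Let $Q$ be a nonidentity string of span at most $d$, and let $R\ge d+2$. We claim that, unless $Q$ is $z$-exceptional,
$$e^{\theta\delta_{K^z_R}}Q=(\cos\theta)^{n_z(Q)}\,Q+(\text{strings of span between }R-d\text{ and }2R+d+2).\tag{B1}$$
For an exceptional string with $m$ blocks there is one additional term, proportional to $\sin^{2m}\theta$. It is obtained from $Q$ by reversing each block and translating by $\pm R$.

To prove this, place $Q$ in $[1,d]$. At most one end of any $k_j$ touches $Q$, so exactly $n_z(Q)$ terms anticommute with it. The left side of Eq. (B1) is
$$\prod_j(\cos\theta-i\sin\theta\,k_j)\,Q,\tag{B2}$$
where the product runs over these terms. Their near ends lie in $[0,d+1]$, and their far ends lie in the translates of this zone by $\pm R$. The three zones are disjoint.

Now expand the product. A nonempty product of distinct $A_j$, or of distinct $B_j$, is nontrivial at its leftmost site. Every term except the first therefore occupies a far zone. If it occupies at least two zones, its span lies in the stated range.

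Otherwise all selected far ends lie on one side, and the near ends cancel $Q$ completely. Say $Q\propto\prod_{j\in I}B_j$, where each $B_j$ with $j\in I$ anticommutes with $Q$. Among its translates, $B_j$ anticommutes only with $B_{j\pm1}$. So every element of $I$ has exactly one neighbor in $I$, and $I$ is a union of isolated adjacent pairs. Since $B_jB_{j+1}\propto X_jZ_{j+1}Y_{j+2}$ and $A_jA_{j+1}\propto Y_jZ_{j+1}X_{j+2}$, this is the exceptional case. Products of $A_j$ are treated in the same way.

### 3. Two-sided estimate

For $R>2D$, the order $\theta^2$ of Eq. (B2) gives
$$-\Pi_D\,\delta_{K_R^z}^2\,\Pi_D=(n_z+\mathcal E_z)\Pi_D.$$
The operator $\mathcal E_z$ has norm at most two and acts only among the single blocks $XZY$ and $YZX$. The three axes give disjoint sets of blocks.

The sum $n_x+n_y+n_z$ counts, on every bond, how many of the six operators $\sigma_a\sigma_b$ with $a\ne b$ anticommute with $Q$. A bond contributes:

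- 0 if both sites are empty;
- 4 if exactly one site is occupied;
- 4 if both sites carry the same Pauli matrix;
- 2 if they carry different ones.

Share each contribution equally among the occupied sites of the bond. Every occupied site then receives between 2 and 8, so $2w\le n_x+n_y+n_z\le8w$. A single block has $w=3$ and $n_x+n_y+n_z=12$, so the correction of size two stays within these bounds. This proves Eq. (4).

## Appendix C: Extracting $L_c$ From Echoes

### 1. Filtering the probe

Let $\mathcal U_\pm=e^{\pm\frac\pi4\delta_{[XX]}}$. Direct multiplication gives
$$\mathcal U_\pm B_0=\tfrac12(X_0Y_1-Y_1X_2)\pm\tfrac12(Z_1+X_0Z_1X_2),$$
and the mirror-image expression for $A_R$. For even $R\ge6$, it follows that
$$\begin{aligned}(\mathcal U_++\mathcal U_-)K^z_R={}&\tfrac12\big[(Z_1+X_0Z_1X_2)(Z_R+X_{R-1}Z_RX_{R+1})\big]\\&+\tfrac12\big[(X_0Y_1-Y_1X_2)(Y_RX_{R+1}-X_{R-1}Y_R)\big].\end{aligned}\tag{C1}$$

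The count $n_x=N_{YZ}+N_{ZY}$ is additive over the two ends, with
$$n_x(Z)=2,\qquad n_x(XY)=n_x(YX)=4,\qquad n_x(XZX)=6.$$
Thus $Z_1Z_R$ has $n_x=4$, while the other seven strings in Eq. (C1) have $n_x=8$ or $12$. None is $x$-exceptional, which would require blocks $YXZ$ or $ZXY$.

Choose $\cos^4\theta_\alpha=\alpha/3$ for $\alpha=1,2,3$, and set $(c_1,c_2,c_3)=(18,-9,2)$. Then $\sum_\alpha c_\alpha(\alpha/3)^m$ equals $2,0,0$ for $m=1,2,3$. For even $R'\ge R+4$, define
$$F_{R,R'}=\sum_{\alpha=1}^3\sum_\pm c_\alpha\,e^{\theta_\alpha\delta_{K^x_{R'}}}\,\mathcal U_\pm K^z_R.$$
This is the analogue of NMR phase cycling, applied to the probe. Equation (B1) with $d=R+2$ gives
$$F_{R,R'}=[Z_0Z_{R-1}]+(\text{strings of span between }R'-R-2\text{ and }2R'+R+4).\tag{C2}$$

### 2. The exact identity

Set $F^z=F_{4D,12D}$ and $\tilde F^z=F_{4D,40D}$, and define the other axes cyclically. Let $\rho=4D-1$. By Eqs. (A1) and (C2), the three types of term act on strings of span at most $D$ as follows.

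| Term | Span of the output strings |
|---|---|
| $[Z_0Z_\rho]$ | less than $5D$ |
| remainder of $F^z$ | from $7D-2$ to $29D+4$ |
| remainder of $\tilde F^z$ | at least $35D-2$ |

These ranges are disjoint for $D\ge2$. For $O$ and $O'$ in the range of $\Pi_D$, we therefore have
$$\langle\delta_{F^z}O,\delta_{\tilde F^z}O'\rangle=\langle\delta_{[Z_0Z_\rho]}O,\delta_{[Z_0Z_\rho]}O'\rangle.$$

The operator $\delta_{[Z_0Z_\rho]}Q$ is a sum of $2N_Z(Q)$ signed strings $-iZ_jQZ_{j\pm\rho}$, where $Q$ has $X$ or $Y$ at site $j$. Each consists of a cluster with the support of $Q$ and a lone $Z$ at distance at least $3D$ from it. The cluster contains an $X$ or a $Y$, so it cannot be confused with the lone $Z$. The output thus determines the side $\pm$, the site $j$ and the string $Q$. All outputs are orthogonal, and
$$\langle\delta_{F^z}O,\delta_{\tilde F^z}O'\rangle=2\langle O,N_ZO'\rangle.\tag{C3}$$
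Summing over the axes proves Eq. (5).

### 3. Cost and higher moments

Let $K$ and $K'$ be any of the conjugates of $[ZZ]$ appearing in $F^a$ and $\tilde F^a$. Then
$$\langle\delta_KO,\delta_{K'}O\rangle=\partial_\phi\partial_{\phi'}S\big(e^{i\phi K/2}e^{-i\phi'K'/2}\big)\big|_{\phi=\phi'=0},$$
and this probe takes time $O(D/J)$.

Each $K$ is a sum of commuting translates of one involution. That involution acts on at most 30 sites: five around each end, and five in each of four marker zones. At most $30D$ translates fail to commute with a given string of $O$. The echo is therefore a trigonometric polynomial of degree at most $30D$ in each angle.

Equation (A3) replaces both derivatives by finite sums without error. Since $2\sum_\alpha|c_\alpha|=58$, the cost is
$$\Lambda\le\tfrac34\,(58)^2(30D)^2.$$

By Eq. (C3), the resulting combination $\Phi_D$ of conjugations satisfies $\Pi_D\Phi_D\Pi_D=w\Pi_D$. It maps spans at most $D$ to spans at most $C_0D$, for an absolute integer $C_0$. Hence
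$$\Pi_D\Phi_{C_0D}\Phi_D\Pi_D=\Pi_Dw\Phi_D\Pi_D=w^2\Pi_D.$$
Iterating gives every higher moment, with constants depending on its order.

### 4. Tails and boundaries

Write a general normalized operator as $O=\Pi_DO+O_>$. Since $\|\Phi_D\|\le\Lambda$,
$$|\langle O,\Phi_DO\rangle-L_c|\le2\Lambda\|O_>\|+\langle O_>,wO_>\rangle.\tag{C4}$$

For the evolved magnetization, let $z_{j,r}$ collect the strings of $UZ_jU^\dagger$ whose farthest site from $j$ is at distance $r$. These strings have span at most $2r+1$. For fixed $r$, a given string occurs for at most two values of $j$, so
$$\Big\|L^{-1/2}\sum_jz_{j,r}\Big\|\le\sqrt2\,\max_j\|z_{j,r}\|.$$
If $\|z_{j,r}\|\le Ce^{-(r-r_t)/\xi}$, the error in Eq. (C4) is below $\eta$ for some $D=O(r_t+\log(1/\eta))$. The same argument applies to the polynomial-cost protocols below.

The probes of this appendix have strict range $O(D)$. The identities therefore hold unchanged on rings longer than a constant times $D$. On an open chain, Eq. (C4) holds once the strings within $O(D)$ sites of an end are included in $O_>$.

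## Appendix D: Minimum Duration of the Probe

Let $C_n$ be the unitary that cyclically shifts the spins $1\to2\to\dots\to n\to1$. With $\sigma^\pm=(X\pm iY)/2$, set
$$O_n=\sigma_0^+C_n+\sigma_0^-C_n^\dagger.$$
This is $X_0$ conjugated by a controlled shift, so it is traceless, Hermitian and normalized.

The normalized partial trace of a cycle over one site is one half of the cycle with that site removed. Each of the sites $1,\dots,n$ is therefore empty with probability $1/4$, while site 0 is always occupied. Thus $L_c=1+3n/4$.

Let $W=W(\tau,0)$ be generated by $H(s)=\sum_jh_{j,j+1}(s)$ plus uniform fields, with identical bond terms of operator norm at most $J$. Define
$$T=WC_nW^\dagger C_n^\dagger,\qquad\tilde\sigma=W\sigma_0^+W^\dagger.$$
With $\operatorname{tr}$ the normalized trace, cyclicity gives
$$S_{O_n}(W)=2\operatorname{Re}\big\{\operatorname{tr}(\sigma_0^-\tilde\sigma T)+\operatorname{tr}(C_n^2\,\sigma_0^+\tilde\sigma T)\big\}.\tag{D1}$$

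We show that $T$ acts essentially only near the two ends of the cycle. The unitary $T(s)=W(\tau,s)C_nW(\tau,s)^\dagger C_n^\dagger$ interpolates between $T(0)=T$ and $T(\tau)=1$. It obeys
$$\partial_sT(s)=iW(\tau,s)\Delta(s)W(\tau,s)^\dagger\,T(s),$$
where
$$\Delta=H-C_nHC_n^\dagger=h_{0,1}+h_{1,2}+h_{n,n+1}-h_{0,2}-h_{n,1}-h_{1,n+1}.$$
The fields and all other bonds cancel because the probe is uniform.

We use the Lieb–Robinson bound in the following form [15]. An evolved operator of unit operator norm, initially supported within two sites of $x$, differs from its normalized partial trace onto $[x-r,x+r]$ by at most $Ce^{vJ\tau-r}$ in operator norm. The constants $C$ and $v$ are absolute, since the fields can be removed in a rotating frame.

Expand $\Delta$ in products of a string on $\{0,1,2\}$ and a string on $\{n,n+1\}$. Truncate the evolved factors to $[-r,r]$ and $[n-r,n+r]$, which are disjoint for $n\ge3r$. Truncate $\tilde\sigma$ to $[-r,r]$ as well. The truncated generator is Hermitian, so by Duhamel's formula Eq. (D1) changes by $O((1+J\tau)e^{vJ\tau-r})$.

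After truncation, the first trace in Eq. (D1) does not depend on $n$, because changing $n$ only relabels the second interval.

In the second trace, only $C_n^2$ acts on the $n-2r-1$ sites between the intervals. Every cycle of $C_n^2$ contains site 1 or site 2, so none lies entirely among these sites. Tracing them out leaves a permutation times $2^{-(n-2r-1)}$. The second trace is therefore at most $2^{1-r}$ in modulus.

For $J\tau\le r/(4v)$, the truncation error is $O(re^{-3r/4})=O(2^{-r})$. This proves Eq. (6).

## Appendix E: Fermionic Construction for Dipolar Chains

### 1. Quadratic generators

Introduce the Majorana operators $a_j=(\prod_{i<j}Z_i)X_j$ and $b_j=(\prod_{i<j}Z_i)Y_j$. Only even products occur below. Each is a finite Pauli string whose extreme sites are its smallest and largest indices. In particular, $A_j=ia_ja_{j+1}$ and $B_j=-ib_jb_{j+1}$.

Define
$$G_s=\sum_jia_jb_{j+s},\qquad\Gamma_s=\sum_ji(a_ja_{j+s}-b_jb_{j+s}).$$
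Then $G_0=-[Z]$, $G_{-1}=[XX]$ and $G_1=[YY]$. The operator $\Gamma_1=[XY]+[YX]$ is a rotated double-quantum Hamiltonian.

The map $\delta_{G_s}$ sends $a_j\to-b_{j+s}$ and $b_j\to a_{j-s}$. The map $\delta_{\Gamma_m}$ sends $a_j\to a_{j-m}-a_{j+m}$ and $b_j\to b_{j+m}-b_{j-m}$. Both act as derivations on antisymmetrized products. This gives the familiar Onsager relations (see Ref. [12]),
$$\delta_{G_m}G_s=\Gamma_{s-m},\qquad\delta_{\Gamma_m}G_s=2(G_{s+m}-G_{s-m}),\qquad\Gamma_{-s}=-\Gamma_s.\tag{E1}$$

If we identify $G_s$ with $x^s$, then $\delta_{\Gamma_1}$ is multiplication by $2(x-x^{-1})$. Substituting $x=ie^{i\kappa}$ shows that, for $n\ge0$,
$$E_n:=G_n+(-1)^nG_{-n}=2i^n\,\mathsf T_n(\delta_{\Gamma_1}/4i)\,G_0,\tag{E2}$$
where $\mathsf T_n$ is the Chebyshev polynomial. We call the collectively rotated copies of $H_d$ and $E_n$ ***elementary***.

### 2. Constructing the probes

All operators in this subsection have span $O(D)$. Call $K$ ***reachable*** if, for every constant $c$, there is an operator $K'$ with two properties:

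- $K'-K$ contains only strings of span greater than $cD$.
- $K'$ is a real combination of nested commutators, each involving a bounded number of elementary operators of span $O(D)$, and the absolute values of its coefficients sum to at most a polynomial in $D$.

The bounds may depend on $c$, but must hold uniformly in $D$.

Reachability is preserved by rotations and linear combinations. It is also preserved by commutators. To see this, first choose $K_1'$ with a remainder longer than $cD$ plus the span of $K_2$. Then choose $K_2'$ with a remainder longer than $cD$ plus the span of $K_1'$. By Eq. (A1), $\delta_{K_1'}K_2'-\delta_{K_1}K_2$ contains only strings longer than $cD$.

Finally, $K$ is reachable if, for every $c$, it differs from a reachable operator only by strings longer than $cD$. We now proceed in four steps.

*The Ising coupling.* For even $n>0$, Eq. (E1) shows that $E_n$ commutes with $G_1+G_{-1}$. Also,
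$$\delta_{E_n}^2a_j=-(a_{j-2n}+2a_j+a_{j+2n}),$$
and likewise for $b_j$. Acting on $Z_jZ_{j+1}=a_ja_{j+1}b_jb_{j+1}$, the map $\delta^2_{E_n}$ gives $-8$ times this monomial. Every other term displaces one or two factors by at least $n$ and leaves the rest in place. Hence
$$-\tfrac1{16}\delta_{E_n}^2H_d=[ZZ]+(\text{strings of span at least }n).$$
So $[ZZ]$ is reachable, and by rotation so are $[XX]$ and $[YY]=G_1$.

*The operators $G_s$.* For odd $m>0$, Eq. (E1) gives
$$\Gamma_m=\tfrac14\delta_{E_0}E_m,\qquad\tfrac12\delta_{\Gamma_m}G_1+E_{m-1}=G_{m+1}+G_{m-1}.$$
An alternating sum, starting from $G_0=E_0/2$, shows that $G_s$ is reachable for every even $s\ge0$ of order at most $D$.

*The marker operators.* Let $\mathsf v$ be the single-particle map $a_j\to a_{j+1}$, $b_j\to b_{j-1}$. On antisymmetrized quartic products, define $p_r=\sum_{i=1}^4\mathsf v_i^{\,r}$, where $\mathsf v_i$ acts on the $i$th factor.

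On a single factor, $-\delta_{G_n}\delta_{G_{n+r}}=\mathsf v^r$. For quartic $K$, it follows that
$$-\delta_{G_n}\delta_{G_{n+r}}K=p_rK+(\text{terms with two factors displaced by at least }n).$$
The other two factors remain in place. Taking $n$ to be a large even multiple of $D$, we see that $p_r$ preserves reachability for even $r>0$.

Newton's identity gives
$$\prod_{i=1}^4\mathsf v_i^{\,r}=\tfrac1{24}\big(p_r^4-6p_r^2p_{2r}+3p_{2r}^2+8p_rp_{3r}-6p_{4r}\big).$$
The left side maps $[ZZ]$ to $K^z_{2r}$. Thus $K_R^a$ is reachable whenever $R=O(D)$ is a multiple of four.

*The filter.* In the definition of $F_{R,R'}$, each exponential $e^{\theta\delta_K}$ acts on strings that anticommute with at most twelve terms of $K$. On these strings $\delta_K$ has integer frequencies of modulus at most twelve. The exponential is therefore a fixed real polynomial in $\delta_K$.

Hence $F_{4D,R'}$ is reachable when $R'$ is any sufficiently large constant multiple of $4D$. By Eq. (C2), so is $[Z_0Z_{4D-1}]$.

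Choose an approximant $F^z$ of this operator whose remainder is longer than $7D$. Choose another, $\tilde F^z$, whose remainder is longer than $7D$ plus the span of $F^z$. The three span ranges of Appendix C2 are again disjoint, so Eq. (5) holds exactly.

### 3. Cost

By the Jacobi identity, Eq. (5) is now a combination of terms $\langle O,\delta_1\cdots\delta_mO\rangle$. The number $m$ is bounded, each $\delta_i$ has an elementary generator, and the total coefficient is polynomial in $D$. We first approximate a single factor on strings of span $O(D)$. Unitarity gives
$$\big\|\phi^{-1}(e^{\phi\delta_K}-1)O-\delta_KO\big\|\le\tfrac12\phi\,\|\delta_K^2O\|.\tag{E3}$$
Together with Eq. (A2), this handles $H_d$.

For $E_n$, multiply $2i^n\mathsf T_n(y)$ by an even smooth cutoff that equals one on $[-1,1]$ and vanishes for $|y|\ge1+(n+1)^{-2}$. The polynomial is uniformly bounded on this interval. By Markov's inequality, the cutoff can be chosen so that the $k$th derivative of the product is $O((n+1)^{2k})$.

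The product is therefore a Fourier integral $\int\mu(s)e^{4isy}ds$, with $\mu$ real and each absolute moment of $\mu$ polynomially bounded in $n$. Equation (E2) becomes
$$E_n=\int\mu(s)\,G(s)\,ds,\qquad G(s)=e^{s\delta_{\Gamma_1}}G_0=\sum_l\mathcal J_l(4s)\,G_l,$$
where $\mathcal J_l$ are Bessel functions.

Evolution under $G(s)$ is a collective rotation placed between backward and forward double-quantum evolutions of duration $O(|s|/J)$. We have $|\mathcal J_l(4s)|\le\min(1,|2s|^{|l|}/|l|!)$. By Eq. (A2), the restricted norms of $\delta_{G(s)}$ and $\delta^2_{G(s)}$ are then polynomially bounded in $D$ and $|s|$. Truncating the integral and applying Eq. (E3) approximates $\delta_{E_n}$ to accuracy $\eta'$, with duration and cost polynomial in $D/\eta'$.

Denote these approximants by $\tilde\delta_i$. Then
$$(\tilde\delta_1\cdots\tilde\delta_m-\delta_1\cdots\delta_m)O=\sum_i\tilde\delta_1\cdots\tilde\delta_{i-1}(\tilde\delta_i-\delta_i)\,\delta_{i+1}\cdots\delta_mO.$$
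Each difference acts on an operator of span $O(D)$ and polynomial norm. The factors to its left are bounded by their costs. Choosing the accuracies successively from left to right makes the total error at most $\eta$. Because $m$ is bounded, the duration and cost remain polynomial in $D/\eta$.

## Appendix F: Extracting $D_c$ From Echoes

We return to Ising control. The plan is to transform $O$ by long-range Clifford gates and then measure $N_Z$ through Eq. (C3).

### 1. Long-range gates

We claim that, for $\rho\ge16$, a uniform probe can approximate conjugation by $e^{-i\pi[Z_0Z_\rho]/4}$ on all normalized operators of span at most $d$. Accuracy $\eta$ requires a duration polynomial in $d$, $\rho$ and $1/\eta$.

For odd $\rho$, we start from Eq. (C2). For even $\rho$, we start from $\delta_{[YY]}\delta_{[XX]}K_\rho^z$, which by Eq. (A3) is a bounded combination of conjugates of $[ZZ]$.

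The single-site parts of $\delta_{[XX]}B_0$ and $\delta_{[YY]}B_0$ are $Z_1$ and $-Z_0$. For $A_\rho$ they are $Z_\rho$ and $-Z_{\rho+1}$. The weight-two part of the starting operator is therefore $-2[Z_0Z_\rho]$.

Each end of every string in this operator is a Majorana bilinear. It is either a single $Z$, with $n_x+n_y=4$, or a run that begins and ends with $X$ or $Y$, with $n_x+n_y\ge6$. No such string is $x$- or $y$-exceptional.

Apply Eq. (B1) with $K^x_{R'}$ and then with $K^y_{10R'}$, at the same angle $\theta$. Up to long strings, each term is multiplied by $(\cos\theta)^{n_x+n_y}$. The exponents are bounded, and only the weight-two part has exponent eight. Polynomial interpolation over a fixed set of angles isolates it.

For either parity of $\rho$, we obtain a combination of conjugates of $[ZZ]$ equal to $[Z_0Z_\rho]+\Xi_{R'}$, with bounded total coefficient. Each conjugate contains a bounded number of strings up to translation, all of bounded weight. Every string in $\Xi_{R'}$ has span within $\rho+O(1)$ of $kR'$, for some $1\le k\le22$.

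Now average over $R'_m=(22M+m)R_0$ for $m=1,\dots,M$, where $R_0$ is a sufficiently large even multiple of $d+\rho$. The numbers $kR_m'$ are distinct multiples of $R_0$. By Eq. (A1), the operators $\delta_{\Xi_{R'_m}}O$ are mutually orthogonal. By Eq. (A2), each has norm $O(d)$. The average $\bar F=\sum_i\lambda_iK_i$ thus satisfies
$$\sum_i|\lambda_i|=O(1),\qquad\|(\delta_{\bar F}-\delta_{[Z_0Z_\rho]})\Pi_d\|=O(d/\sqrt M).$$

Equation (A2) also gives $\|\delta_{K_i}\delta_{K_l}\Pi_d\|=O(d^2)$. Expanding the product of unitaries one factor at a time, we find
$$\Big\|\Big(\prod_ie^{\phi\lambda_i\delta_{K_i}}-e^{\phi\delta_{[Z_0Z_\rho]}}\Big)\Pi_d\Big\|=O\big(\phi d/\sqrt M+\phi^2d^2\big).$$
The ideal evolution keeps all spans at most $d+2\rho$. We use this bound with $d+2\rho$ in place of $d$ and sum over $\pi/(2\phi)$ steps. Polynomial choices of $M$ and $1/\phi$ prove the claim.

### 2. Converting span into weight

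Represent a string by Laurent polynomials $(q_x,q_z)$ over $\mathbb F_2$, as in Ref. [13]. The polynomial $q_x$ marks the sites carrying $X$ or $Y$, and $q_z$ marks those carrying $Z$ or $Y$. Write $|q|$ for the number of nonzero coefficients, so that $N_Z=|q_x|$ and $N_X=|q_z|$.

The gate just constructed maps $q_z\to q_z+(x^\rho+x^{-\rho})q_x$. Its rotated version does the same with $q_x$ and $q_z$ exchanged.

Let $\bar p(x)=p(1/x)$ and $\{p\}_N=x^Np+x^{-N}\bar p$. Define
$$\nu(p,p')=|pq_x+p'q_z|+|\bar pq_x+\bar p'q_z|.$$
For $p$ and $p'$ with exponents in $[-2D,2D]$, take
$$N=10D,\qquad g=\{p\}_{4N},\qquad f=\{1\}_{3N}+\{p'\}_N.$$
Using $O(D)$ gates, apply $q_z\to q_z+gq_x$ and then $q_x\to q_x+fq_z$. The final first component is $q_x+fq_z+fgq_x$, where
$$fg=\{p\}_N+\{p\bar p'\}_{3N}+\{pp'\}_{5N}+\{p\}_{7N}.$$
For a string of span at most $D$, the clusters at different multiples of $N$ are disjoint. The transformed string therefore has
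$$N_Z=|q_x|+\nu(p,p')+\nu(p\bar p',1)+\nu(pp',0)+\nu(p,0).\tag{F1}$$

Clifford gates permute strings up to sign. Equation (C3), applied to the transformed operator, thus measures the average of Eq. (F1) with weights $o_Q^2$. It also measures the averages of $|q_x|$ and $|q_z|$ directly. We can then isolate $\nu$ in three stages:

1. For $p'=0$, Eq. (F1) equals $|q_x|+2|q_z|+2\nu(p,0)$. This gives $\nu(p,0)$ for every allowed $p$.
2. For $p'=1$, it equals $|q_x|+2\nu(p,1)+2\nu(p,0)$. This gives $\nu(p,1)$.
3. For $p,p'$ with exponents in $[0,D-1]$, all other terms are now known. This gives $\nu(p,p')$.

Finally, choose $p$ and $p'$ independently and uniformly among polynomials with exponents in $[0,D-1]$. Each coefficient of $pq_x+p'q_z$ depends on a window of $D$ sites. It is a fair random bit if that window meets the support of $Q$, and it is zero otherwise. Since $\ell(Q)\le D$, exactly $D+\ell(Q)-1$ windows meet the support. The same holds for the reflected term, so
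$$\mathbb E_{p,p'}\sum_Qo_Q^2\,\nu(p,p')=D+D_c-1.$$

With ideal gates, this is an exact protocol for $D_c$ with cost $\Lambda=O(D^2)$. Replacing the gates by the approximants of Appendix F1 changes each echo by at most twice the error in the transformed operator. Taking that error below $\eta/(2\Lambda)$ gives $D_c$ to accuracy $\eta$, with duration polynomial in $D/\eta$.
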